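\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\eps{\varepsilon}
\def\Prob{\mathbb{P}}
\def\EXP{\mathbb{E}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\const{\mathrm{const}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\title[Sharp rates of mixing]{Sharp rates of mixing for simple random walks on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal exponent of mixing for the simple random walk on the circle, for every Diophantine type and every degree of smoothness of the environment and of the observable. For asymmetric walks with an arbitrary irrational frequency, and for symmetric walks under a summability condition, we prove matching upper and lower bounds at all times, on tori of any dimension.
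\end{abstract}

\maketitle

\section{Introduction}

A particle performing a nearest neighbour walk on $\Z$ in a quasi periodic environment sees an environment which moves on a torus by random rotations. The resulting Markov process has no spectral gap. How fast it forgets its initial position depends on the arithmetic of the frequency, on the smoothness of the observable, and on the smoothness of the environment. In this paper we determine this dependence.

Fix $\alpha\in\T^d$ with $k\cdot\alpha\notin\Z$ for all $k\in\Z^d\setminus\{0\}$, and a continuous function $\p:\T^d\to(0,1)$. Put $\q=1-\p$, and let $(X_n)$ be the process with the Markov operator
$$
T\psi(x)=\p(x)\psi(x+\alpha)+\q(x)\psi(x-\alpha).
$$
We call $\p$ \emph{symmetric} if $\int\ln(\p/\q)\,dx=0$, and \emph{asymmetric} otherwise. For real $r>0$ let $C^r$ be the usual H\"older space (for integer $r$, the space of $r$ times continuously differentiable functions). We measure mixing by the nonincreasing sequence
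$$
D_r(n)=\sup\{\osc T^n\psi:\ \|\psi\|_{C^r}\le 1\},\qquad \osc g=\sup_{x,y}|g(x)-g(y)|.
$$
If $\nu$ is a stationary measure, then $\osc T^n\psi$ agrees with $\sup_x|\EXP_x\psi(X_n)-\nu(\psi)|$ up to a factor of $2$. We write $|k|$ for the maximum norm and $\|t\|$ for the distance from $t$ to $\Z$. A number $\alpha$ is Diophantine with exponent $\gamma\ge1$ if
\begin{equation}\label{dioph}
\|k\alpha\|\ge c|k|^{-\gamma}\quad\text{for all }k\ne0 .
\end{equation}

Convergence to equilibrium was established by Sinai \cite{Sinai} for Diophantine $\alpha$ and smooth $\p$, and by Kaloshin and Sinai \cite{KS} for asymmetric $\p$. Conze and Guivarc'h \cite{CG} showed that on the circle $\nu$ is unique whenever $\p$ has bounded variation. For $d\ge2$ uniqueness can fail even for analytic $\p$ \cite{Cz24}. When $\p$ is constant, $T$ is a convolution, and sharp rates have been found by Fourier analysis, see \cite{Su,BB} for the discrepancy and \cite{Borda} for H\"older observables.

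For variable $\p$ a rate was obtained by Czudek and Dolgopyat \cite{CD}, whose work is our starting point. Let $d=1$, assume \eqref{dioph} (in their notation $\gamma=1+\tau$), and let $m_0$ be the least integer exceeding $\gamma$. For $\p\in C^{r+m_0}$ they prove
$$
D_r(n)=O\big(n^{-r/(12m_0)}\ln n\big)\qquad\text{and}\qquad D_r(n)=O\big(n^{-r/(8m_0)}\ln n\big)
$$
in the symmetric and the asymmetric case, with $r$ a multiple of $6m_0$ and of $4m_0$ respectively. We show that the correct bound is $O(n^{-r/(2\gamma)})$. It requires only $\p\in C^r$, provided that $r>\gamma$ in the symmetric case.

This follows from a two-sided estimate in which $\alpha$ need not be Diophantine. Set
$$
\Phi_r(t)=\sup_{k\ne0}|k|^{-r}e^{-t\|k\cdot\alpha\|^2},\qquad
\Omega(N)=\max_{0<|k|\le N}\|k\cdot\alpha\|^{-1}.
$$

\begin{theorem}\label{thm_main}
Let $d\ge1$, $0<r\le s$ and $\p\in C^s(\T^d)$. Assume one of the following:
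\begin{enumerate}
\item[(i)] $\p$ is asymmetric;
\item[(ii)] $\ln(\p/\q)=u-u(\cdot-\alpha)$ for some $u\in C^s(\T^d)$;
\item[(iii)] $\p$ is symmetric and $\sum_j2^{-js}\Omega(2^j)<\infty$.
\end{enumerate}
Then there is $C>0$ such that
$$
C^{-1}\Phi_r(Cn)\le D_r(n)\le C\,\Phi_r(n/C)\qquad\text{for all }n\ge1 .
$$
\end{theorem}

Under \eqref{dioph} the series in (iii) converges for $s>\gamma$. The next theorem covers the remaining values of $s$ as well.

\begin{theorem}\label{thm_dioph}
Let $d=1$, let $\alpha$ satisfy \eqref{dioph}, and let $r,s,\eps>0$ and $\p\in C^s(\T)$.
\begin{enumerate}
\item[(a)] If $\p$ is asymmetric or $s>\gamma$, then $D_r(n)=O\big(n^{-\min(r,s)/(2\gamma)}\big)$.
\item[(b)] If $\p$ is symmetric and $s=\gamma$, then $D_r(n)=O\big(n^{-\min(r,s)/(2\gamma)+\eps}\big)$.
\item[(c)] If $\p$ is symmetric and $s<\gamma$, then $D_r(n)=O\big((\ln n)^{-\lambda/(\gamma-s)+\eps}\big)$, where
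$$
\lambda=\min\Big\{r,\frac{\gamma(s-1)}{\gamma-1}\Big\}\ \text{ for }s>1,\qquad \lambda=0\ \text{ for }s\le1 .
$$
\end{enumerate}
\end{theorem}

All these exponents are optimal, including the trivial one for $\lambda=0$. In particular, $s=\gamma$ is the exact threshold for polynomial mixing of symmetric walks. To state this, we parametrize environments by $f=\ln(\p/\q)$ and let $\mathcal E^s$ be the closure in $C^s(\T)$ of the smooth real functions. Genericity is meant in the sense of Baire.

\begin{theorem}\label{thm_sharp}
Let $r,s>0$, and let the continued fraction denominators of $\alpha$ satisfy $q_{k+1}\asymp q_k^\gamma$, so that \eqref{dioph} holds. The following is true for a generic $f\in\mathcal E^s$, and also for a generic $f\in\mathcal E^s$ of zero mean. For every $\eps>0$ there are infinitely many $n$ such that
$$
D_r(n)>n^{-\min(r,s)/(2\gamma)-\eps}\ \text{ in cases (a), (b)},\qquad
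D_r(n)>(\ln n)^{-\lambda/(\gamma-s)-\eps}\ \text{ in case (c)}.
$$
\end{theorem}

We give two further applications of the method. The Central Limit Theorem of \cite{CD} assumes $\p\in C^{3m_0}$, $\psi\in C^{2m_0}$ in the symmetric case and $\p\in C^{2m_0}$, $\psi\in C^{m_0}$ in the asymmetric one. In fact any smoothness above $\gamma$ is enough.

\begin{corollary}\label{cor_clt}
Let $\sum_j2^{-js}\Omega(2^j)<\infty$ and $\p,\psi\in C^s(\T^d)$, with $\psi$ real and nonconstant. Then for every starting point the sums $\sum_{i<n}(\psi(X_i)-\nu(\psi))$ satisfy the functional Central Limit Theorem with positive variance.
\end{corollary}

It is left open in \cite{CD} whether the stationary correlations can decay polynomially in a generic symmetric Liouville environment. They cannot.

\begin{corollary}\label{cor_liouville}
Let $\alpha\in\T$ be Liouville. For a generic pair of real functions $f,\psi\in C^\infty(\T)$ with $\int f=0$, and for every $\eps>0$, we have $\nu(\psi\,T^n\psi)-\nu(\psi)^2>n^{-\eps}$ for infinitely many $n$.
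\end{corollary}

\begin{remark}
From \cite{CD} we take the idea of solving the Poisson equation repeatedly, each solution being exchanged for a difference in time. Exact solutions lose derivatives. We use approximate solutions instead, which stay in the same space and so can be iterated any number of times. Their construction combines R\"ussmann's estimate of small divisors \cite{Ru} with a smoothing scheme in the manner of Moser \cite{Moser}. Traps created by resonant harmonics, which we use for Theorem \ref{thm_sharp}, appear in \cite{DFS,Cz24}.
\end{remark}

\section{The proof of Theorem \ref{thm_main}}

Below $c,C$ are positive constants which may change from line to line, $e_k(x)=e^{2\pi ik\cdot x}$, and operator norms refer to $C(\T^d)$. Given $\beta\in\T^d$ and positive functions $a,b$ with $a+b\le1$, write
$$
g^\pm=g(\cdot\pm\beta),\quad \nabla g=g^+-g,\quad A\eta=a\eta-b\eta^-,\quad L=A\nabla,\quad P=I+L,\quad f=\ln\frac ab .
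$$
The choice $(a,b,\beta)=(\p,\q,\alpha)$ gives $P=T$. Unless stated otherwise we take
$$
a(x)=\p(x)\p(x+\alpha),\qquad b(x)=\q(x)\q(x-\alpha),\qquad\beta=2\alpha .
$$
Then $P=T^2$ and
\begin{equation}\label{lazy}
a+b<1,\qquad a+b^+<1 .
\end{equation}
Assumptions (i)--(iii) pass to $(a,b,\beta)$. In (ii) the new transfer function is $u+\ln\p(\cdot+\alpha)$. Replacing $\alpha$ by $2\alpha$ turns $\Phi_r(t)$ into a quantity between $\Phi_r(4t)$ and $2^r\Phi_r(t)$. So from now on $\Phi_r$ and $\Omega$ are defined using $\beta$, and we estimate $\Delta(n)=D_r(2n)$.

The chain with the operator $P$ started at $x$ is $x+\xi_n\beta$, where $\xi_n$ is a walk on $\Z$ with $\xi_0=0$. Define $\Sigma_x\eta$ on $\Z$ by $\Sigma_x\eta(0)=0$ and $\Sigma_x\eta(z+1)-\Sigma_x\eta(z)=\eta(x+z\beta)$. Then
\begin{equation}\label{mart}
\Sigma_x\eta(\xi_n)-\sum_{i<n}A\eta(x+\xi_i\beta)
\end{equation}
is a martingale. If $\eta>0$, then $\Sigma_x\eta$ is bi-Lipschitz. Hence
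\begin{equation}\label{var}
\Var_x\xi_n\le(\max\eta/\min\eta)^2\,n\qquad\text{if $\eta>0$ and $A\eta$ is constant.}
\end{equation}

\medskip\noindent\textbf{I. Approximate solutions.}
Fix a smooth even function $0\le\chi\le1$ on $\mathbb R^d$, equal to $1$ for $|y|\le1/4$ and to $0$ for $|y|\ge1/2$. Let $S_N$, $N\ge1$, be the Fourier multiplier $\chi(k/N)$. Taylor's formula gives
\begin{equation}\label{jackson}
\|D^i(g-S_Ng)\|\le C_mN^{i-m}\|D^mg\|,\qquad 0\le i\le m,
\end{equation}
in each of the translation invariant norms used below. We shall use the H\"older--Zygmund norm
$$
\|g\|_s=\|g\|_\infty+\sup_NN^s\|g-S_Ng\|_\infty
$$
and the standard inequalities $\|g\|_s\le C\|g\|_{C^s}$, $\|gh\|_s\le C\|g\|_s\|h\|_s$, and
\begin{equation}\label{interp}
\|g-S_Ng\|_\infty\le CN^{-r}\|g\|_{C^r},\qquad \|S_Ng\|_{C^s}\le CN^{s-r}\|g\|_{C^r}\quad(r\le s).
\end{equation}

Let $G_N$ be the multiplier $\chi(k/N)/(e_k(\beta)-1)$, taken to be $0$ at $k=0$. The points $k\cdot\beta$ with $|k|\le N/2$ are $1/\Omega(N)$-separated modulo $1$. By Parseval's identity the kernel of $G_N$ therefore has $L^2$ norm, and so $L^1$ norm, at most $C\Omega(N)$. Thus, in the same translation invariant norms,
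\begin{equation}\label{G}
\nabla G_Ng=S_Ng-\textstyle\int g,\qquad \|G_Ng\|\le C\Omega(N)\|g\| .
\end{equation}

If $\int f=0$, let $u_N$ be the trigonometric polynomial of zero mean with $u_N-u_N^-=S_Nf$. Split $f$ into the blocks $(S_{2^{l-1}}-S_{2^{l-2}})f$, $l\ge2$. On such a block $G_{2^l}$ inverts $\nabla$, so Bernstein's inequality gives
\begin{equation}\label{uN}
\|D^iu_N\|_\infty\le C\sum_{2^l\le8N}2^{l(i-s)}\Omega(2^l),\qquad i=0,1.
\end{equation}
In case (iii) it follows in the same way that $u_N$ converges uniformly to a function $u$ with $u-u^-=f$.

Put $\vartheta=1$ in case (i), and $\vartheta=2$ in cases (ii) and (iii).

\begin{proposition}\label{prop_poisson}
If $\|\psi\|_s\le1$ and $N\ge1$, there exists $\eta$ such that
$$
\textstyle\int\eta=0,\qquad\|\eta\|_s\le C\Omega(N)^{\vartheta-1},\qquad\osc(\psi-A\eta)\le CN^{-s}.
$$
\end{proposition}

\begin{proof}
\emph{Case} (i). Replacing $(\alpha,\p)$ by $(-\alpha,\q)$ if necessary, we assume $\int f>0$. Then
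\begin{equation}\label{Ainv}
A^{-1}g(x)=\sum_{j\ge0}\exp\Big(-\sum_{0\le i<j}f(x-i\beta)\Big)\frac{g(x-j\beta)}{a(x-j\beta)} .
\end{equation}
By unique ergodicity of the rotation, the exponential has $C^s$ norm $O(e^{-cj})$. So $A^{-1}$ is bounded both for $\|\cdot\|_{C^s}$ and for $\|\cdot\|_s$. Put $w=A^{-1}1\ge1$ and $\nu(g)=\int A^{-1}g/\int w$. Then $\eta=A^{-1}(\psi-\nu(\psi))$ has the required properties.

\emph{Case} (ii). Let $\rho$ be the probability density proportional to $e^u/a$. Since $(a\rho)^-=b\rho$, we have
\begin{equation}\label{conj}
A\Big(\frac{F}{a\rho}\Big)=\frac{F-F^-}{\rho}.
\end{equation}
Put $h=\rho(\psi-\int\psi\rho)$ and $\eta=(G_Nh^++\const)/(a\rho)$, with the constant chosen so that $\int\eta=0$. Then $\psi-A\eta=\int\psi\rho+(h-S_Nh)/\rho$, and \eqref{G} gives the claim.

\emph{Case} (iii). Here $\rho$ need not belong to $C^s$, so we apply the preceding formula to a sequence of smoothed environments. We describe the scheme for arbitrary scales $N_0\le M_0\le N_1\le M_1\le\cdots$, since it will be used again. Put
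$$
a_j=\exp(S_{N_j}\ln a),\qquad b_j=\exp(S_{N_j}\ln b),\qquad A_j\eta=a_j\eta-b_j\eta^-,\qquad\psi_j=S_{N_j}\psi .
$$
Let $\rho_j$ be the probability density proportional to $e^{u_{N_j}}/a_j$. Starting from $g_0=\psi_0$, define
\begin{equation}\label{scheme}
\begin{gathered}
h_j=\rho_j\Big(g_j-\int g_j\rho_j\Big),\qquad
\delta_j=\frac{G_{M_j}h_j^++c_j}{a_j\rho_j},\qquad
R_j=\frac{h_j-S_{M_j}h_j}{\rho_j},\\
\eta_j=\delta_0+\dots+\delta_j,\qquad
g_{j+1}=R_j+(\psi_{j+1}-\psi_j)-(A_{j+1}-A_j)\eta_j .
\end{gathered}
\end{equation}
The constant $c_j$ is chosen so that $\int\delta_j=0$. (In Section \ref{sec_dioph} we shall take $c_j=0$.) By \eqref{conj}, $g_j=A_j\delta_j+R_j+\const$. By induction $\psi_j=A_j\eta_j+R_j+\const$, that is,
\begin{equation}\label{residual}
\psi=A\eta_j+E_j+\const,\qquad E_j=R_j+(\psi-\psi_j)-(A-A_j)\eta_j .
\end{equation}

Fix an integer $m>s$ and let $|g|_N=\max_{0\le i\le m}N^{-i}\|D^ig\|_\infty$. Then $|gh|_N\le C|g|_N|h|_N$. Bernstein's inequality shows that $a_{j+1}-a_j$, $b_{j+1}-b_j$ and $\psi_{j+1}-\psi_j$ have $|\cdot|_{N_{j+1}}$ norm at most $CN_j^{-s}$. It also gives $|\rho_j^{\pm1}|_{N_j}\le C\exp(C\|u_{N_j}\|_\infty)$. Hence \eqref{jackson} and \eqref{G} yield
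\begin{equation}\label{step}
|\delta_j|_{N_j}\le\Lambda_j\,\Omega(M_j)|g_j|_{N_j},\qquad
|R_j|_{M_j}\le\Lambda_j(N_j/M_j)^m|g_j|_{N_j},
\end{equation}
where $\Lambda_j=C\exp(C\|u_{N_j}\|_\infty)$. None of the constants so far depends on the scales.

Under (iii) the $\Lambda_j$ are bounded independently of the scales. Take $N_j=K^j$ and $M_j=N_{j+1}$, with $K$ a power of $2$. Put $x_j=N_j^s|g_j|_{N_j}$ and $y_j=1+\sum_{i\le j}|\delta_i|_{N_i}$. Then
$$
x_{j+1}\le CK^{s-m}x_j+CK^sy_j,\qquad y_{j+1}\le y_j+C\Omega(N_{j+2})N_{j+1}^{-s}x_{j+1}.
$$
Fix $K$ so large that $CK^{s-m}\le1/2$. As $y_j$ is nondecreasing, the first inequality gives $x_{j+1}\le Cy_j$. The second one then gives $y_{j+1}\le(1+C\Omega(N_{j+2})N_{j+2}^{-s})y_j$. By (iii), $y_j$ and $x_j$ are bounded. Consequently
\begin{equation}\label{conv}
|\delta_j|_{N_j}\le C\Omega(N_{j+1})N_j^{-s},\qquad\|E_j\|_\infty\le CN_j^{-s}.
\end{equation}
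If $N<K$ take $\eta=0$. Otherwise take $\eta=\eta_J$, where $N_{J+1}\le N<N_{J+2}$. Then $\|\eta\|_\infty\le C$, and for every $M\ge1$
$$
\|\eta-S_M\eta\|_\infty\le C\Omega(N)\sum_jN_j^{-s}\min\{1,(N_j/M)^m\}\le C\Omega(N)M^{-s}.
$$
Together with \eqref{residual} and \eqref{conv} this proves the proposition.
\end{proof}

\medskip\noindent\textbf{II. The upper bound.}
In cases (ii) and (iii) the sums $\Sigma_xf$ are uniformly bounded. So in all three cases Proposition \ref{prop_app} from the appendix and the identity $P^{n+l}L=(P^nA)(\nabla P^l)$ give
\begin{equation}\label{time}
\|P^nA\|\le C(n+1)^{-(\vartheta-1)/2},\qquad\|P^nL\|\le C(n+1)^{-\vartheta/2}.
\end{equation}
With $\eta$ from Proposition \ref{prop_poisson} put $\varphi=G_N\eta$. Then $\psi-L\varphi=(\psi-A\eta)+A(\eta-S_N\eta)$. Thus for all $\psi$ and $N$ there is $\varphi$ with
\begin{equation}\label{approx}
\|\varphi\|_s\le C\Omega(N)^\vartheta\|\psi\|_s,\qquad
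\osc P^n(\psi-L\varphi)\le CN^{-s}\|\psi\|_s\quad\text{for }n\ge\Omega(N)^2 .
\end{equation}

Put $t_J=\max_{0\le j\le J}(J-j+1)\Omega(2^j)^2$, and let $n\ge t_J$ and $\|\psi\|_s\le1$. Set $\varphi_0=\psi$. For $0\le i\le J$ obtain $\varphi_{i+1}$ from $\varphi_i$ by \eqref{approx} with $N=2^{J-i}$. Then
$$
\psi=\sum_{i=0}^JL^i(\varphi_i-L\varphi_{i+1})+L^{J+1}\varphi_{J+1}.
$$
Since $\Omega(2^{J-i})^2\le t_J/(i+1)$, we have $\|\varphi_i\|_s\le C^i(t_J^i/i!)^{\vartheta/2}$. By \eqref{time},
$$
\|P^nL^i\|\le\|P^{\lfloor n/i\rfloor}L\|^i\le C^i(i/n)^{\vartheta i/2}\qquad(i\ge1).
$$
Using $i^i\le e^ii!$ we obtain
$$
\osc P^{2n}\psi\le C\sum_{i=0}^{J+1}\|P^nL^i\|\,2^{-(J-i)s}\|\varphi_i\|_s
\le C2^{-Js}\sum_{i=0}^{J+1}(Ct_J/n)^{\vartheta i/2}.
$$
So there is $C_1$ such that $\osc P^n\psi\le C2^{-Js}\|\psi\|_s$ whenever $n\ge C_1t_J$. By \eqref{interp} with $N=2^J$, we get $\Delta(n)\le C2^{-Jr}$ for these $n$.

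Given $n$, let $J$ be the least index with $C_1t_J>n$. Then $\Delta(n)\le C2^{-Jr}$. By the definition of $t_J$, there are $j\le J$ and $0<|k|\le2^j$ with $n\|k\cdot\beta\|^2<C_1(J-j+1)$. Therefore
$$
\Phi_r\big(nr\ln2/C_1\big)\ge2^{-jr}2^{-(J-j+1)r}=2^{-(J+1)r},
$$
which proves the upper bound.

\medskip\noindent\textbf{III. The lower bound.}
It suffices to find $\theta_0>0$ such that
\begin{equation}\label{lower}
\Delta(n)\ge c|k|^{-r}e^{-Cn\theta^2}\qquad\text{whenever }0<\theta:=\|k\cdot\beta\|\le\theta_0 .
\end{equation}
Indeed, the remaining terms in the definition of $\Phi_r$ are bounded by a constant multiple of any fixed term with $\theta\le\theta_0$. We may assume $k\cdot\beta\equiv\theta$ modulo $1$.

In all three cases there is a stationary measure $\nu\ge c\,dx$. In case (i) it is the functional defined after \eqref{Ainv}. In the other two cases its density is proportional to $e^u/a$. Hence
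\begin{equation}\label{nuk}
|\nu(e_k)|\le1-c\qquad\text{for all }k\ne0 .
\end{equation}

In cases (ii) and (iii), $P$ is self-adjoint on $L^2(\nu)$. For $g=e_k-\nu(e_k)$ we have $\|g\|_{L^2(\nu)}^2\ge c$ and $\langle(I-P)g,g\rangle=\nu(a|\nabla e_k|^2)\le C\theta^2$. Jensen's inequality for the spectral measure of $g$ gives
\begin{equation}\label{L2}
\Var_\nu(P^ne_k)\ge c(1-C\theta^2)^{2n}
\end{equation}
for small $\theta$, and \eqref{lower} follows.

Consider case (i). By \eqref{var} with $\eta=w$ we have $\Var_x\xi_n\le Cn$, so $|P^ne_k|\ge1-C\theta\sqrt n$. In view of \eqref{nuk}, there is a constant $K\ge\Omega(1)$ such that $\Delta(n)\ge c|k|^{-r}$ if $\theta\le1/(K\sqrt n)$. Let $N\ge2$ be the least integer with $\Omega(N)>K\sqrt n$. The last estimate and Dirichlet's theorem give
\begin{equation}\label{crude}
\Delta(n)\ge cN^{-r},\qquad N\le\Omega(N-1)\le K\sqrt n .
\end{equation}

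It remains to treat the range $\tau:=n\theta^2\ge K^{-2}$, in which constant factors can be absorbed into $e^{C\tau}$. Put $t=2\pi\theta/\int w$. Since $A$ is invertible on $C(\T^d)$, for small $\theta$ the implicit function theorem provides a continuous solution $\ell=itw+O(t^2)$ of
$$
a(e^{\ell}-1)+b(e^{-\ell^-}-1)=e^{it}-1 .
$$
Fix $x$ and put $F=\exp\Sigma_x\ell$. The equation says that $F$ is an eigenfunction of the walk on $\Z$, so $\EXP_xF(\xi_l)=e^{itl}$ for all $l$. With $n'=n+\lceil\pi/t\rceil\le n+C\sqrt n$ we get
\begin{equation}\label{two}
|\EXP_xF(\xi_n)-\EXP_xF(\xi_{n'})|\ge1 .
\end{equation}

We now approximate $F$ by a function on the torus. Let $v=G_{N-1}w$ and $\Psi=e_ke^{itv}$. Then $v$ is real, $w=\int w+\nabla v+O(N^{-r})$ and $\|tv\|_{C^r}\le C\sqrt\tau$. In particular $\|\Psi\|_{C^r}\le e^{C\tau}|k|^r$. Let $z_0=\lfloor\EXP_x\xi_n\rfloor$. For $|z|\le n'$,
$$
\frac{F(z)}{F(z_0)}=\frac{\Psi(x+z\beta)}{\Psi(x+z_0\beta)}
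\exp\Big(O(tN^{-r}|z-z_0|)+O(t^2|z-z_0|)\Big).
$$
The first error is purely imaginary and the second is $O(\tau)$. Also $|F(z_0)|\le e^{C\tau}$. So, with $\kappa=F(z_0)/\Psi(x+z_0\beta)$,
$$
|F(z)-\kappa\Psi(x+z\beta)|\le e^{C\tau}(tN^{-r}+t^2)|z-z_0| .
$$
We insert this into \eqref{two}. Since $\EXP_x|\xi_l-z_0|\le C\sqrt n$ for $l=n,n'$, and $|P^n\Psi(x)-P^{n'}\Psi(x)|\le\osc P^n\Psi$, we find
$$
1\le e^{C\tau}\big(|k|^r\Delta(n)+N^{-r}+n^{-1/2}\big).
$$
Put $y=|k|^r\Delta(n)$. By \eqref{crude} the last inequality implies $1\le e^{C\tau}(y+y^{1/r})$. Hence $y\ge e^{-C\tau}$, which is \eqref{lower}. The theorem is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor_clt}]
Take $(a,b,\beta)=(\p,\q,\alpha)$. Part I applies, as it did not use \eqref{lazy}. It gives a continuous $\eta$ with $\int\eta=0$ and $A\eta=\psi-\nu(\psi)$. In the symmetric case $\eta=\lim\eta_j$, which exists by \eqref{conv}, and the additive constant is identified by \eqref{conj}.

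The first term of \eqref{mart} is negligible. In the asymmetric case $\eta\in C^s$, so $\Sigma_x\eta$ is bounded, by \eqref{uN} with $\eta$ in place of $f$. In the symmetric case $\Sigma_x\eta(z)=o(|z|)$. Moreover $\max_{i\le n}|\xi_i|=O(\sqrt n)$ in probability, by Doob's inequality for the martingale $\Sigma_x(e^{-u})(\xi_i)$.

The martingale \eqref{mart} has bounded increments, with conditional variances $v(X_i)$, where $v=\p\q(\eta+\eta^-)^2$. By Theorem \ref{thm_main}, $T^nv\to\nu(v)$ uniformly, so $n^{-1}\sum_{i<n}v(X_i)\to\nu(v)$ in $L^2(\Prob_x)$. If $\nu(v)=0$, then $\eta=-\eta^-$, so $\eta=0$ and $\psi$ is constant. Thus $\nu(v)>0$, and the invariance principle for martingales \cite{Brown} applies.
\end{proof}

\section{The proof of Theorem \ref{thm_dioph}}\label{sec_dioph}

Replacing $r$ by $\min(r,s)$ changes none of the exponents, so we assume $r\le s$. Part (a) follows from Theorem \ref{thm_main}, because \eqref{dioph} gives $\Phi_r(t)\le Ct^{-r/(2\gamma)}$. Part (c) is trivial for $s\le1$. So let $\p$ be symmetric and $\|\psi\|_{C^r}\le1$. We assume $1<s\le\gamma$, and treat $s=\gamma=1$ at the end.

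We work again with $P=T^2$. The denominators $q_k$ of $\beta=2\alpha$ satisfy $q_{k+1}\le Cq_k^\gamma$, and $\Omega(N)\le2q_k$ for $N<q_k$.

\medskip\noindent\textbf{I. The potential and the scales.}
Let $V_n=\sup_x\max_{|z|\le n}|\Sigma_xf(z)|$. For every $N$ we have $V_n\le2\|u_N\|_\infty+CnN^{-s}$. If $s<\gamma$, then $\|u_N\|_\infty\le CN^{\gamma-s}$ by \eqref{uN}, and so $V_n\le Cn^{1-s/\gamma}$.

If $s=\gamma$, then \eqref{uN} gives $\|u_N\|_\infty\le C\sum_{q_k\le8N}q_{k+1}q_k^{-\gamma}$. The terms are bounded. Those with $q_{k+1}\le q_k^{(1+\gamma)/2}$ form a convergent series, and there are $O(\ln\ln N)$ others. Hence $\|u_N\|_\infty=o(\ln N)$ and $V_n=o(\ln n)$. By Proposition \ref{prop_app}, for some $c_0>0$,
\begin{equation}\label{PA}
\|P^nA\|\le Cn^{-c_0}\ \text{ if }s<\gamma,\qquad\|P^nA\|\le n^{-1/2+o(1)}\ \text{ if }s=\gamma .
\end{equation}

Define $\lambda$ by the formula in (c), also when $s=\gamma$, and fix $0<\lambda'<\lambda$. Then $\lambda'<r$ and $s-\lambda'>1-\lambda'/\gamma>0$. Put $\gamma'=\gamma(1-\epsilon)^{-2}$ and $\omega=1-\lambda'/\gamma'$, with $\epsilon>0$ so small that
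\begin{equation}\label{param}
\epsilon\le(s-1)/\gamma,\qquad(s-\lambda')(1-\epsilon)>\omega .
\end{equation}
Let $Q_0$ be a large denominator of $\beta$, and let $Q_{j+1}$ be the least denominator with $Q_{j+1}^{1-\epsilon}\ge Q_j$. We run the scheme \eqref{scheme} with
$$
N_j=Q_j^{1-\epsilon},\qquad M_j=Q_j/2,\qquad c_j=0,
$$
and fix an integer $m\ge s/\epsilon$. Note that $Q_{j+1}\le CN_j^{\gamma'}$ and $N_j^{-s}\le1/Q_j$. For $N=N_j$, in \eqref{uN} we have $\Omega(2^l)\le C\min(2^{l\gamma},Q_j)$. Therefore
\begin{equation}\label{uj}
\|u_{N_j}'\|_\infty\le CQ_j^{1-(s-1)/\gamma}\le CN_j,\qquad
\|u_{N_j}\|_\infty\le CQ_j^{1-s/\gamma}\ \text{ if }s<\gamma .
\end{equation}

\medskip\noindent\textbf{II. Weighted norms.}
The density $\rho_j$ may be very far from constant, but it has bounded distortion at the scale $1/N_j$. Indeed, by \eqref{uj} and Bernstein's inequality,
\begin{equation}\label{dist}
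|D^i(\rho_j^{\pm1})(y)|\le CN_j^i\rho_j(x)^{\pm1}\qquad\text{for }|x-y|\le1/N_j,\ 0\le i\le m .
\end{equation}
For $M\ge N_j$ define
$$
[g]_{j,M}=\int_\T\max_{0\le i\le m}\ \max_{|y-x|\le1/N_j}M^{-i}|D^ig(y)|\ \rho_j(x)\,dx,\qquad[g]_j=[g]_{j,N_j}.
$$
Translations by $\pm\beta$ are uniformly bounded in these norms, since $\rho_j^+/\rho_j=a_j/b_j^+$. By \eqref{dist}, $[g]_{j,M}$ is comparable to the same integral for $\rho_jg$ with the weight omitted. The latter is a translation invariant norm of $\rho_jg$. So \eqref{jackson} and \eqref{G} give
\begin{equation}\label{wstep}
[\delta_j]_j\le CQ_j[g_j]_j,\qquad[R_j]_{j,Q_j}\le C(N_j/Q_j)^m[g_j]_j .
\end{equation}
To pass from one weight to the next we use an argument of Denjoy--Koksma type.

\begin{lemma}\label{lem_compare}
Let $A'$ be $A$ or $A_{j+1}$. Let $\mu$ be a probability measure such that $|\mu(A'\eta)|\le Q_j^{-1}(\min\rho_j)\|\eta\|_\infty$ for all $\eta\in C(\T)$. Then $\mu(I)\le C\int_I\rho_j$ for every interval $I$ of length $1/Q_j$.
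\end{lemma}

\begin{proof}
Write $Q=Q_j$ and $\tilde\mu=\mu/\rho_j$, and let $\zeta$ be the signed measure $\eta\mapsto\mu(A'\eta)$. The coefficients of $A'$ differ from those of $A_j$ by factors $1+O(1/Q)$. Evaluating $\zeta$ on $\mathbf 1_I/(a_j\rho_j)$ we obtain
$$
\tilde\mu(I+\beta)\ge(1-C/Q)\tilde\mu(I)-C|\zeta|(I)/\min\rho_j .
$$
After reordering, the points $l\beta$, $0\le l<Q$, lie within $1/Q$ of the points $l/Q$. Hence the intervals $I_l=I+l\beta$ have bounded overlap, and $\sum_l\inf_{I_l}\rho_j\ge cQ$ by \eqref{dist}. Iterating the displayed inequality and using $\sum_l|\zeta|(I_l)\le CQ^{-1}\min\rho_j$, we get
$$
\tilde\mu(I)\le C\tilde\mu(I_l)+C/Q,\qquad0\le l<Q .
$$
Multiply by $\inf_{I_l}\rho_j$ and sum over $l$. Since $\sum_l\mu(I_l)\le C$, this gives $\tilde\mu(I)\le C/Q$. The lemma now follows from \eqref{dist}.
\end{proof}

The lemma applies in particular to $\rho_{j+1}dx$, which annihilates the range of $A_{j+1}$. Cut $\T$ into $Q_j$ equal intervals and note that $1/N_{j+1}+1/Q_j\le1/N_j$. We obtain, for every $\mu$ as in the lemma,
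\begin{equation}\label{transfer}
\mu(|g|)+[g]_{j+1}\le C[g]_{j,Q_j}\le C[g]_j .
\end{equation}

Put $x_j=[g_j]_j$, $y_j=[\eta_j]_j+Q_jx_j$ and $z_j=N_j^{-r}+N_j^{-s}y_j$. Since $(N_j/Q_j)^m\le N_j^{-s}$, formulas \eqref{scheme}, \eqref{residual}, \eqref{wstep} and \eqref{transfer} give
\begin{equation}\label{rec}
x_{j+1}+\mu(|E_j|)\le Cz_j,\qquad y_{j+1}\le Cy_j+CQ_{j+1}z_j .
\end{equation}
Let $Y_j=y_jQ_j^{-\omega}$. As $Q_{j+1}^{1-\omega}\le CN_j^{\lambda'}$, we have
$$
Y_{j+1}\le C\big((Q_j/Q_{j+1})^\omega+N_j^{\lambda'-s}Q_j^\omega\big)Y_j+CN_j^{\lambda'-r}\le CN_j^{-c}(Y_j+1),
$$
where the last step uses \eqref{param}. So $Y_j$ is bounded, and
\begin{equation}\label{yz}
y_j\le CQ_j^\omega,\qquad z_j\le CN_j^{-\lambda'}.
\end{equation}

\medskip\noindent\textbf{III. The case $s<\gamma$.}
For large $n$, let $j$ be the largest index with $Q_j^{1-s/\gamma}\le c_1\ln n$. If $c_1$ is small, then $\min\rho_j\ge n^{-c_0/2}$ by \eqref{uj}. By \eqref{PA}, Lemma \ref{lem_compare} applies to $\mu=P^n(x,\cdot)$ for every $x$. Moreover $\|\eta_j\|_\infty\le N_jy_j/\min\rho_j$. Thus \eqref{residual}, \eqref{rec} and \eqref{yz} give
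$$
\osc P^n\psi\le Cz_j+2\|P^nA\|\,\|\eta_j\|_\infty\le CN_j^{-\lambda'}+Cn^{-c_0/3}.
$$
By maximality of $j$, we have $N_j\ge cQ_{j+1}^{1/\gamma'}\ge c(\ln n)^{(1-\epsilon)^2/(\gamma-s)}$. Taking $\lambda'$ close to $\lambda$ and $\epsilon$ small proves (c).

\medskip\noindent\textbf{IV. The case $s=\gamma$.}
By \eqref{interp} it is enough to take $r=s$ and to prove that $\osc P^n\psi\le n^{-1/2+o(1)}$, uniformly in $\psi$.

Let $\gamma>1$, so that $\lambda=\gamma$. Define $x_j,y_j,z_j$ using $|\cdot|_{N_j}$ in place of $[\cdot]_j$. Now $\Lambda_j=N_j^{o(1)}$, so \eqref{step} gives \eqref{rec} with $\|E_j\|_\infty$ in place of $\mu(|E_j|)$ and with $N_j^{o(1)}$ in place of $C$. The factor $N_j^{-c}$ in the recursion for $Y_j$ absorbs this loss, and \eqref{yz} remains true. Let $\lambda'>1$, and take the least $j$ with $N_j\ge n$. Then $Q_j\le Cn^{\gamma'}$, and by \eqref{residual} and \eqref{PA}
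$$
\osc P^n\psi\le Cn^{-1}+n^{-1/2+\omega\gamma'+o(1)} .
$$
Since $\omega\gamma'=\gamma'-\lambda'$ can be made arbitrarily small, we are done.

Finally let $r=s=\gamma=1$. As $\ln a,\ln b\in C^1$, their smoothing errors are $o(1/N)$. The proof of \eqref{uN} then gives $\|u_N\|_\infty=o(\ln N)$ and $\|u_N'\|_\infty\le CN$. So \eqref{PA} and \eqref{dist} still hold. Fix a large $K$, choose denominators with $K\le Q_{j+1}/Q_j\le CK$, and run the scheme with $N_j=Q_{j-1}$, $M_j=Q_j/2$, $c_j=0$ and $m=2$.

The coefficients of $A_j$ are now within $o(1/Q_j)$ of those of $A$. Hence \eqref{wstep}, Lemma \ref{lem_compare} and \eqref{transfer} hold for large $j$, with constants independent of $K$. With $x_j,y_j$ defined by the weighted norms, we get for large $j$
$$
x_{j+1}\le CK^{-2}x_j+CN_j^{-1}+o(N_j^{-1})y_j,\qquad
y_{j+1}\le Cy_j+CQ_{j+1}x_{j+1}\le C'(y_j+K^2),
$$
where $C'$ does not depend on $K$. Given $\epsilon>0$, a large $K$ therefore gives $y_j=O(Q_j^\epsilon)$.

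By the separation of the points $k\beta$, the kernel of $G_{M_j}$ is bounded by $CQ_j\ln Q_j$. Also $\|h_j\|_{L^1}\le2x_j$ and $\min\rho_j=Q_j^{-o(1)}$. It follows that $\|\eta_j\|_\infty=O(Q_j^{2\epsilon})$. Choose $j$ with $Q_j\asymp n^{1/2-\epsilon}$. Lemma \ref{lem_compare} applies to $\mu=P^n(x,\cdot)$, and so $\mu(|E_j|)=O(Q_j^{\epsilon-1})$. By \eqref{residual} and \eqref{PA}, $\osc P^n\psi=O(n^{-1/2+2\epsilon})$. This completes the proof of (b). \qed

\section{Slow mixing}

In this section $(a,b,\beta)=(\p,\q,\alpha)$, so that $f=\ln(\p/\q)$.

\begin{proof}[Proof of Theorem \ref{thm_sharp}]
For fixed $n$, $D_r(n)$ depends continuously on $f$. So for given $\eps$ and $n_0$, the set of $f$ for which the asserted inequality holds with some $n\ge n_0$ is open. We have to show that it is dense. Below $\epsilon>0$ is small in terms of $\eps$.

\medskip\noindent\textbf{I. Cases (a) and (b).}
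Let $f_0$ be smooth, and let $\p_0,\q_0,T_0$ correspond to it. Theorem \ref{thm_main} applies to $f_0$ and gives $D_r(q_{k+1}^2)\ge cq_k^{-r}$. This settles the case $r\le s$.

For $r>s$, take a large denominator $q$ and put
$$
f=f_0+J\cos(2\pi x)\cos(2\pi qx),\qquad J=q^{-s-\epsilon},\qquad n=\lfloor q^{2\gamma-\epsilon}\rfloor .
$$
The perturbation has zero mean and tends to $0$ in $C^s$. Since $\|(q\pm1)\alpha\|\to\|\alpha\|$, it is the coboundary of a function of size $O(J)$. Hence \eqref{var} gives $\Var_x\xi_n\le Cn$ uniformly in $q$. Here we use $\eta=e^{-u}$ in the symmetric case, and $\eta=\pm A^{-1}1$ in the asymmetric one.

Let $\varphi(x)=\sin2\pi x$ and $h(x)=\p_0(x)\q_0(x)\cos^22\pi x$. Then
$$
T\varphi-T_0\varphi=2\sin(2\pi\alpha)(\p-\p_0)\cos2\pi x=2J\sin(2\pi\alpha)\,h\cos2\pi qx+O(J^2).
$$
As $\varphi$ and $T_0\varphi$ are fixed smooth functions, this implies
$$
J\osc T^n(h\cos2\pi q\,\cdot)\le CD_r(n)+CJ^2 .
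$$
Write $q\alpha\equiv\theta$ modulo $1$, with $|\theta|\le Cq^{-\gamma}$. The bound on the variance gives
$$
T^n(h\cos2\pi q\,\cdot)(x)=\cos\big(2\pi(qx+\theta\,\EXP_x\xi_n)\big)\,T^nh(x)+O(q^{-\epsilon/2}).
$$
The function $\EXP_x\xi_n$ is continuous and periodic in $x$, so the cosine takes both values $\pm1$. Since $h$ cannot vanish at both points $x\pm\alpha$, we have $T^nh\ge\min Th\ge c$. Hence $D_r(n)\ge cq^{-s-\epsilon}$ for large $q$, as required.

\medskip\noindent\textbf{II. Case (c).}
We build two families of deep traps, and use a Riesz product to correlate them with a fixed harmonic. If $\gamma>1$, put $\gamma_1=\gamma$. If $\gamma=1$, put $\gamma_1=1/s>1$ and pass to a subsequence of the denominators with $q_{i+1}\asymp q_i^{\gamma_1}$. In both cases
$$
q_{i+1}\asymp q_i^{\gamma_1},\qquad\|q_i\alpha\|\le Cq_i^{-\gamma},\qquad\|(q_i-q_{i-1})\alpha\|\le Cq_i^{-\min(s,1)} .
$$

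The functions $f_0=\ln(\Pi_0/\Pi_0^-)$, with $\Pi_0$ a positive trigonometric polynomial, are dense among the functions of zero mean in $\mathcal E^s$. Fix one of them, let $d_0=\deg\Pi_0$, and fix a large $i_0$ with $q_{i_0}>d_0$. For $k>i_0$ put $q=q_k$, $H=q^{\gamma-s-\epsilon}$, $J_i=q_i^{-(s-1)_+-\epsilon}$, and
$$
\Pi=\Pi_0\prod_{i=i_0+1}^k\big(1+J_i\cos2\pi(q_i-q_{i-1})x\big),\qquad
W=\frac{e^{H\cos4\pi qx}}{\int e^{H\cos4\pi qy}\,dy}.
$$
Let $\kappa=\Pi W$ and $f=\ln(\kappa/\kappa^-)$. For a smooth periodic $F$ and an integer $l\ge1$,
$$
\|F(l\,\cdot)-F(l\cdot{}-l\alpha)\|_{C^s}\le Cl^s\|l\alpha\|\,\|F\|_{C^{s+2}} .
$$
Hence $\|f-f_0\|_{C^s}\le C\sum_{i>i_0}q_i^{-\epsilon}$, which is small uniformly in $k$. We now let $k\to\infty$. The polynomial $\Pi$ is bounded above and away from $0$ uniformly in $k$, and its degree is $d_0+q-q_{i_0}<q$.

The measure $\mu=(\kappa+\kappa^-)dx$ is reversible for $T$ and has bounded mass. Put $\sigma(x)=\operatorname{sign}\cos2\pi qx$. If $\sigma^+(x)\ne\sigma(x)$, then $\cos4\pi qx\le0$, and so $\kappa(x)\le Ce^{-H/2}$. Therefore $\|T\sigma-\sigma\|_{L^1(\mu)}\le Ce^{-H/2}$. By reversibility,
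$$
\int\sigma\,T^ne_l\,d\mu=\int\sigma e_l\,d\mu+O(ne^{-H/2})=(1+e_l(\alpha))\int\Pi\,\sigma W e_l\,dx+O(ne^{-H/2}).
$$
The frequencies of $\sigma W$ are odd multiples of $q$, and its coefficient at $-q$ is $\int|\cos2\pi qx|W\,dx=1+o(1)$. So for $0\le l\le q$ the last integral equals $(1+o(1))\widehat\Pi(q-l)$. Taking $l=0$ shows that $\int\sigma\,d\mu=O(e^{-H/2})$. With $n=\lfloor e^{H/4}\rfloor$ we conclude that
$$
\osc T^ne_l\ge c\,|1+e_l(\alpha)|\,|\widehat\Pi(q-l)|-Ce^{-H/4},\qquad1\le l\le q .
$$

The choice $l=q$ gives $D_r(n)\ge cq^{-r}$. The choice $l=q_{i_0}-d_0$ does not depend on $k$ and picks out the leading coefficient of $\Pi$. Since $\ln q_i=\gamma_1^{i-k}\ln q+O(1)$ and $k=O(\ln\ln q)$, the modulus of this coefficient is
$$
|\widehat\Pi_0(d_0)|\prod_{i=i_0+1}^k\frac{J_i}2=q^{-((s-1)_++\epsilon)\gamma_1/(\gamma_1-1)+o(1)} .
$$
The two choices together give $D_r(n)\ge q^{-\lambda-C\epsilon}$ for large $k$. Since $\ln n\asymp q^{\gamma-s-\epsilon}$, the proof is complete.
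\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_liouville}]
The stationary measure is unique by \cite{CG}, so it depends weakly continuously on $f$. Thus each correlation is continuous in $(f,\psi)$, and again only density has to be checked. Let $f$ be a trigonometric polynomial of zero mean, and let $\psi_0$ be smooth. Then (ii) holds and $T$ is self-adjoint on $L^2(\nu)$, so the correlation at time $4n$ equals $\Var_\nu(T^{2n}\psi)$.

Take $q\to\infty$ along a sequence on which $\|q\alpha\|$ decays faster than every power of $q$, and put $n=\lfloor\|q\alpha\|^{-2}\rfloor$. By \eqref{L2}, $\Var_\nu(T^{2n}e_q)\ge c$. By the parallelogram law, one of the functions $\psi_0\pm n^{-\eps/4}\cos2\pi qx$, $\psi_0\pm n^{-\eps/4}\sin2\pi qx$ has correlation at least $cn^{-\eps/2}$ at time $4n$. All four tend to $\psi_0$ in $C^\infty$.
\end{proof}

\appendix
\section{Lazy birth and death chains}

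The arguments of this appendix are standard. For (1) see \cite{Nev}, and for the bound on the coupling time in (2) see \cite[Chapter 17]{LP}.

\begin{proposition}\label{prop_app}
Let $a,b$ be positive continuous functions satisfying \eqref{lazy}, and let $V_n=\sup_x\max_{|z|\le n}|\Sigma_xf(z)|$. Then
\begin{enumerate}
\item $\|P^nL\|\le C(n+1)^{-1/2}$;
\item $\|\nabla P^n\|+\|P^nA\|\le Ce^{CV_n}(n+1)^{-1/2}$;
\item if $V_n=O(n^{1-\delta})$ with $0<\delta<1$, then $\|P^nA\|=O(n^{-\delta/8})$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $n\ge1$. Let $\epsilon>0$ be a lower bound for $a$, $b$, $1-a-b$ and $1-a-b^+$.

(1) Write $P=\epsilon I+(1-\epsilon)P_1$, where $P_1$ is a Markov operator. Then $P^n=\sum_jB_jP_1^j$ with binomial weights $B_j$. These are unimodal, so
$$
\|P^nL\|\le\sum_j|B_{j-1}-B_j|=2\max_jB_j\le Cn^{-1/2}.
$$

(2) Fix $x$, write $a_z=a(x+z\beta)$ and $b_z=b(x+z\beta)$, and let the operators act on sequences. Define $\kappa_0=1$ and $\kappa_z/\kappa_{z-1}=a_z/b_z$. For $|z|\le n+2$ we have $\Lambda^{-1}\le\kappa_z\le\Lambda$, where $\Lambda=Ce^{V_n}$. A function $Y$ with $Y(z+1)-Y(z)=1/\kappa_z$ is harmonic.

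We couple two copies $\xi\le\xi'$ of the walk, started at $0$ and $1$. At distance at least $2$ they move independently, and after meeting they move together. When they are adjacent, we give probability $\epsilon$ to the event that $\xi$ steps right and $\xi'$ stays. The rest of the mass is arranged so that they do not swap, which is possible because $a_z+b_{z+1}\le1$.

Then $Z_i=Y(\xi_i')-Y(\xi_i)$ is a nonnegative martingale with $Z_0=1$. Up to time $n$ its increments are at most $2\Lambda$ in absolute value, and before the meeting their conditional variances are at least $\epsilon^2\Lambda^{-2}$. Let $\tau$ be the first time $i$ at which $Z_i=0$, $Z_i\ge\sqrt n$ or $i=n$. Then
$$
\epsilon^2\Lambda^{-2}\EXP\tau\le\EXP Z_\tau^2\le(\sqrt n+2\Lambda)\EXP Z_\tau=\sqrt n+2\Lambda .
$$
The probability that the copies have not met by time $n$ is at most $n^{-1/2}+\EXP\tau/n\le C\Lambda^3n^{-1/2}$. This proves the bound for $\nabla P^n$.

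Next let $\tilde P$ be the operator of the walk with $\tilde a_z=b_{z+1}$ and $\tilde b_z=a_z$. We have $A\eta(z)=(a_z/\kappa_z)\nabla(\kappa\eta)(z-1)$. A direct computation gives $\kappa(I+\nabla A)\eta=\tilde P(\kappa\eta)$. Since $PA=A(I+\nabla A)$, it follows that
$$
P^nA\eta(0)=a_0\,\nabla\tilde P^n(\kappa\eta)(-1).
$$
The new walk also satisfies \eqref{lazy}, and its sequence $\tilde\kappa$ is comparable to $1/\kappa$. So the coupling applies to it, and $|P^nA\eta(0)|\le C\Lambda^4n^{-1/2}\|\eta\|_\infty$.

(3) The Carne--Varopoulos inequality \cite{Carne} states that a walk on $\Z$ with steps in $\{0,\pm1\}$ and a reversible measure $(\mu_z)$ satisfies
$$
\Prob(\xi_l=z\mid\xi_0=0)\le2(\mu_z/\mu_0)^{1/2}e^{-z^2/(2l)} .
$$
Here $\mu_z=\kappa_z/a_z$, so $\EXP_x|\xi_l|\le C\sqrt{l(1+V_l)}$. By \eqref{mart}, $\|\sum_{i<l}P^iA\|\le Cl^{1-\delta/2}$. By (1), $\|P^n-P^{n+i}\|\le Cln^{-1/2}$ for $i<l$. Hence $\|P^nA\|\le Cl^{-\delta/2}+Cln^{-1/2}$, and we take $l=\lceil n^{1/4}\rceil$.
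\end{proof}

\end{document}
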